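\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PS}{\mathbb P}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{\bf MURRE PROJECTORS OF UNIRULED 3-FOLDS BY INTERPOLATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of J. Murre, the K\"unneth components of the
diagonal of a smooth projective variety lift to orthogonal projectors modulo
rational equivalence, and these define a natural filtration on the Chow
groups. For uniruled complex 3-folds such projectors were found by
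P. L. del Angel and S. M\"uller-Stach. We give a short proof of their theorem
which needs no fiber structure. All seven projectors are Lagrange polynomials
in a single correspondence, pushed forward from a blow-up of
$S\times\PS^1$. The resulting filtration is given by homological and
Abel-Jacobi equivalence.\\
{\bf Key Words:} Chow motive, Murre decomposition, uniruled 3-fold,
Abel-Jacobi map.
\end{abstract}

\section{Introduction}

Varieties are smooth, projective and connected over $\C$. Chow groups,
cohomology groups and intermediate Jacobians are tensored with $\Q$. A
{\bf Chow motive} is a triple $M=(V,p,s)$, where $V$ is a variety of dimension
$v$ (or a disjoint union of such), $p\in CH^v(V\times V)$ is a
{\bf projector}, i.e. $p\circ p=p$, and $s\in\Z$. As in \cite{Sch},
$$\Hom\big((V,p,s),(V',p',s')\big)=p'\circ CH^{v+s'-s}(V\times V')\circ p.$$
We write $h(V)=(V,\Delta,0)$ and $M(r)=(V,p,s+r)$, and we put
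$CH^j(M)=p_*CH^{j+s}(V)$. The transpose of a correspondence $x$ is $x^t$, and
a number $n$ also stands for the correspondence $n\Delta$.

\begin{definition}\label{def}
A {\bf Murre decomposition} of a variety $X$ of dimension $d$ consists of
classes $p_0,\dots,p_{2d}\in CH^d(X\times X)$ such that:\\
(1) the $p_i$ are mutually orthogonal projectors;\\
(2) their sum is $\Delta$;\\
(3) $p_i$ acts on $H^*(X)$ as the projection onto $H^i(X)$;\\
(4) $p_i$ kills $CH^j(X)$ unless $j\le i\le 2j$;\\
(5) the filtration of $CH^j(X)$ given by $F^0=CH^j(X)$ and
$F^{k+1}=F^k\cap\Ker(p_{2j-k})$ is independent of the choices made;\\
(6) $F^1CH^j(X)=CH^j_{\rm hom}(X)$.
\end{definition}

One then sets $h^i(X)=(X,p_i,0)$. Murre constructed such a decomposition for
surfaces \cite{Mu1} and conjectured its existence in general \cite{Mu2}.
Recall that a 3-fold $X$ is {\bf uniruled} if it is rationally dominated by
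$S\times\PS^1$ for some surface $S$. Del Angel and M\"uller-Stach \cite{AM}
settled this case. They use Mori theory to reduce to three kinds of fiber
spaces, compute projectors on resolved conic bundles, carry them through
blow-ups and orthogonalize. M\"uller-Stach and M. Saito \cite{MS} obtained
(1)--(3) for a class of fibered 3-folds from the decomposition theorem.

The shortest earlier argument known to us is that of C. Vial \cite{Vi}. It
starts from a fibration whose general fiber has trivial $CH_0$; for a uniruled
3-fold, Mori theory or the maximal rationally connected fibration provides one
on a birational model. Vial splits off a motive carrying the zero-cycles, and
shows by the method of Bloch and Srinivas that the rest is a twisted summand
of the motive of a surface. He decomposes such summands by a lemma on
triangular idempotents, which he credits to S. Gorchinskiy, and reaches
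self-duality by a Gram-Schmidt process.

We work directly with the definition of uniruledness. Resolving the rational
map gives a morphism $f:Y\to X$ of finite degree $m$, where $Y$ is an iterated
blow-up of $S\times\PS^1$. The blow-up formula provides projectors
$e_0,\dots,e_6$ on $Y$. Their images on $X$ need not be projectors, and we do
not try to correct them one by one. Instead we form the single cycle
$$w=\frac1m\,(f\times f)_*\,(e_1+2e_2+\dots+6e_6).$$
An elementary fact about divisors shows that $w(w-1)\cdots(w-6)=0$ modulo
rational equivalence, and the projectors of $X$ are
$$p_i=\prod_{0\le n\le 6,\ n\ne i}\frac{w-n}{i-n}.$$
The properties of definition \ref{def} are then read off from the eigenvalues
of $w$. There is no fibration, case distinction, generic point argument or
orthogonalization. Beyond basic properties of correspondences, we use only
Hironaka's theorem, Manin's formulas and Murre's theorem on surfaces. With
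$\psi:CH^j_{\rm hom}(X)\to J^j(X)$ the Abel-Jacobi map, the result is:

\begin{thm}\label{main}
Every smooth projective uniruled complex 3-fold $X$ has a Murre decomposition.
Whatever choices are made in its construction, the filtration is
$$F^1CH^j(X)=CH^j_{\rm hom}(X),\qquad F^2CH^j(X)=\Ker(\psi),\qquad
F^3CH^j(X)=0.$$
One can arrange that $p_i^t=p_{6-i}$ for all $i$.
\end{thm}

The proof also yields the Chow groups of the summands, as listed in \cite{AM}:
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
 & $h^0$ & $h^1$ & $h^2$ & $h^3$ & $h^4$ & $h^5$ & $h^6$\\ \hline
$CH^0$ & $\Q$ & 0 & 0 & 0 & 0 & 0 & 0\\ \hline
$CH^1$ & 0 & ${\rm Pic}^0(X)$ & ${\rm NS}(X)$ & 0 & 0 & 0 & 0\\ \hline
$CH^2$ & 0 & 0 & $\Ker(\psi)$ & ${\rm Im}(\psi)$ & $H^{2,2}(X,\Q)$ & 0 & 0\\
\hline
$CH^3$ & 0 & 0 & 0 & 0 & $\Ker({\rm alb})$ & ${\rm Alb}(X)$ & $\Q$\\ \hline
\end{tabular}
\end{center}

Property (5) is meant here in the sense in which it is verified in \cite{Mu1}
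and \cite{AM}: the filtration defined by the constructed projectors has a
description which does not involve them. One could ask for more, namely that
every system with the other five properties, however obtained, gives this
filtration. That is not proved in \cite{AM}, is proved in \cite{Vi} under extra
hypotheses, and is not claimed here. Section 5, which the proof of theorem
\ref{main} does not use, shows that it amounts to a form of Bloch's conjecture.

Several of our ingredients have precedents. Projectors were obtained as
polynomials in one endomorphism by Katz and Messing \cite{KM}, using Frobenius,
and by Deninger and Murre \cite{DM}, using multiplication on an abelian scheme.
Dominating a uniruled variety by a blown-up ruled one is a standard device, see
\cite{CM} and \cite{Se}. Lemma \ref{hom} is a case of a vanishing predicted by
Murre's conjectures \cite{Ja}. Untwisted versions of it are in \cite{KMP} and
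in \cite[\S3]{Vi}, where it is also used to pass to direct summands.

\section{Projectors in dimension at most two}

For any variety $V$ we filter $CH^j(V)$ by
$$G^0=CH^j(V),\quad G^1=CH^j_{\rm hom}(V),\quad G^2=\Ker(\psi),\quad
G^k=0\ \ (k\ge3),$$
and put $\Gr^k=G^k/G^{k+1}$. The cycle class and Abel-Jacobi maps commute with
correspondences, $J^j(V)$ is a quotient of $H^{2j-1}(V,\C)$, and $\psi$ is
injective on divisor classes (see \cite{Vo}). Hence:

\medskip\noindent
(G1) Correspondences respect $G$. For $k=0,1$, a correspondence which kills
$H^{2j-k}(V)$ kills $\Gr^kCH^j(V)$.

\noindent
(G2) $G^kCH^j(V)=0$ for $k>j$.

\begin{thm}[Murre \cite{Mu1}, Scholl {\cite[\S4]{Sch}}]\label{surf}
A variety $V$ of dimension $v\le2$ has projectors $\pi_0,\dots,\pi_{2v}$ with
properties (1)--(3) such that:\\
a) $\pi_a^t=\pi_{2v-a}$;\\
b) $h^{2v-a}(V)\cong h^a(V)(a-v)$ for $0\le a\le v$;\\
c) $\pi_a$ kills $\Gr^kCH^j(V)$ unless $a=2j-k$.
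\end{thm}

For $k=0,1$, part c) follows from (3) and (G1). For $k=2$ it is Murre's result
that $\pi_2$ acts as the identity on the Albanese kernel of a surface.

\begin{definition}
A {\bf block of weight $i$} is a motive $h^a(V)(s)=(V,\pi_a,s)$, with $V$ and
$\pi_a$ as in theorem \ref{surf}, such that $a-2s=i$.
\end{definition}

\begin{lemma}\label{hom}
If $B,B'$ are blocks of weights $i<i'$, then $\Hom(B,B')=0$.
\end{lemma}

\begin{proof}
By theorem \ref{surf} b) we may assume that $B=h^{2v-a}(V)(s)$ and
$B'=h^{a'}(V')(s')$ with $a,a'\le2$. A morphism is then a class
$\gamma\in CH^c(V\times V')$, where $c=v+s'-s$, such that
$$\gamma=\pi'_{a'}\circ\gamma\circ\pi_a^t=(\pi_a\times\pi'_{a'})_*\gamma ;$$
the second equality is Lieberman's formula. Since $a+a'-2c=i'-i>0$, we have
$2c<a+a'\le4$, so $c\le1$. The correspondence $\rho=\pi_a\times\pi'_{a'}$ kills
the cohomology of $V\times V'$ outside degree $a+a'$, in particular in degrees
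$2c$ and $2c-1$. By (G1), $\gamma=\rho_*\rho_*\gamma$ lies in
$G^2CH^c(V\times V')$, which is zero by (G2).
\end{proof}

\section{Murre decompositions by interpolation}

Let $X$ be a variety of dimension $d$. Denote by $I_i\subset CH^d(X\times X)$
the span of the endomorphisms of $h(X)$ which factor through a block of weight
$i$. It is a two-sided ideal for composition.

\begin{lemma}\label{ideals}\quad\\
a) $I_{i'}\circ I_i=0$ for $i'>i$.\\
b) $I_i$ kills $H^n(X)$ for $n\ne i$, and $\Gr^kCH^j(X)$ for $2j-k\ne i$.\\
c) Transposition maps $I_i$ to $I_{2d-i}$.
\end{lemma}

\begin{proof}
Part a) follows from lemma \ref{hom}. For the rest, take a generator
$x=\beta\circ\pi_a\circ\alpha$ of $I_i$, with $\alpha\in CH^{d+s}(X\times V)$,
$\beta\in CH^{v-s}(V\times X)$ and $a-2s=i$. Its actions on $H^n(X)$ and
$\Gr^kCH^j(X)$ factor through those of $\pi_a$ on $H^{n+2s}(V)$ and
$\Gr^kCH^{j+s}(V)$, so theorem \ref{surf} gives b). Finally
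$x^t=\alpha^t\circ\pi_{2v-a}\circ\beta^t$ factors through
$h^{2v-a}(V)(v-s-d)$, which has weight $2d-i$.
\end{proof}

The next statement is the {\bf main step}. The cycles $q_i$ in it need be
neither idempotent nor orthogonal.

\begin{thm}\label{key}
Suppose that $\Delta=q_0+\dots+q_{2d}$ with $q_i\in I_i$, and put
$$w=\sum_{i=0}^{2d}i\,q_i,\qquad
p_i=\prod_{0\le n\le 2d,\ n\ne i}\frac{w-n}{i-n}.$$
Then $p_0,\dots,p_{2d}$ is a Murre decomposition of $X$ with $F=G$, and
$CH^j(h^{2j-k}(X))\cong\Gr^kCH^j(X)$ for $0\le k\le j\le d$. If
$q_i^t=q_{2d-i}$ for all $i$, then $p_i^t=p_{2d-i}$.
\end{thm}

\begin{proof}
Everything comes from the identity
$$w-n=\sum_{i\ne n}(i-n)\,q_i.\eqno(*)$$
Put $I_{\le n}=I_0+\dots+I_n$ and $I_{\le-1}=0$. If $x\in I_{\le n}$, then
$q_i\circ x=0$ for $i>n$ by lemma \ref{ideals} a), and so
$$(w-n)\circ x=\sum_{i<n}(i-n)\,q_i\circ x\ \in\ I_{\le n-1}.$$
Starting from $\Delta\in I_{\le 2d}$ and taking $n=2d,\dots,0$ in turn, we get
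$$w(w-1)\cdots(w-2d)=0.$$
Thus $T\mapsto w$ defines a ring homomorphism on
$\Q[T]/\big(\prod_n(T-n)\big)\cong\Q^{2d+1}$. The $p_i$ are the images of the
standard idempotents, which proves (1) and (2).

By $(*)$ and lemma \ref{ideals} b), $w$ is multiplication by $n$ on $H^n(X)$
and by $2j-k$ on $\Gr^kCH^j(X)$. The first fact gives (3). The second shows,
for $0\le k\le j\le d$, that
$$p_i\ \text{ acts on }\ \Gr^kCH^j(X)\ \text{ as }\ \delta_{i,2j-k}.$$
By (G2) there are no other graded pieces. Now an idempotent which is zero on
all graded pieces of a finite filtration is nilpotent, hence zero. Applied to
$CH^j(X)$, this gives (4). Applied to $G^{k+1}$, it shows that $p_{2j-k}$ kills
$G^{k+1}$. As $p_{2j-k}$ is the identity on $G^k/G^{k+1}$, we conclude that
$$G^k\cap\Ker(p_{2j-k})=G^{k+1}.$$
So $F=G$ by induction on $k$. The definition of $G$ involves no choice, and (5)
and (6) follow. Applied to $G^0/G^k$, the same remark gives
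$p_{2j-k}CH^j(X)\subset G^k$, whence
$p_{2j-k}CH^j(X)=p_{2j-k}G^k\cong G^k/G^{k+1}$.

If $q_i^t=q_{2d-i}$ for all $i$, then $w^t=2d-w$, and substituting this in the
formula for $p_i$ gives $p_i^t=p_{2d-i}$.
\end{proof}

\section{Murre decompositions in the uniruled case}

We need two classical results.

\begin{thm}[Hironaka \cite{Hi}]\label{hir}
A rational map between smooth projective complex varieties becomes a morphism
after finitely many blow-ups of its source along smooth centers of codimension
at least two.
\end{thm}

\begin{thm}[Manin \cite{Ma}, see {\cite[\S2]{Sch}}]\label{man}
For every variety $V$ one has $h(V\times\PS^1)\cong h(V)\oplus h(V)(-1)$. The
blow-up of $V$ along a smooth subvariety $Z$ of codimension $c$ has motive
$h(V)\oplus\bigoplus_{r=1}^{c-1}h(Z)(-r)$.
\end{thm}

\noindent{\bf Proof of theorem \ref{main}.}
Take a smooth projective surface $S$ and a dominant rational map
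$S\times\PS^1\dashrightarrow X$. By theorem \ref{hir}, after successively
blowing up points $P$ and smooth curves $C$, it becomes a surjective morphism
$f:Y\to X$ of 3-folds. Let $m$ be its degree. By theorem \ref{man},
$$h(Y)\cong h(S)\oplus h(S)(-1)\oplus\bigoplus_C h(C)(-1)\oplus
\bigoplus_P\big(h(P)(-1)\oplus h(P)(-2)\big).$$
Theorem \ref{surf} splits the right hand side into blocks of weights between
$0$ and $6$. Let $e_i\in CH^3(Y\times Y)$ be the projector onto the sum of those
of weight $i$. With the morphisms $f^*:h(X)\to h(Y)$ and $f_*:h(Y)\to h(X)$
given by the graph of $f$, put
$$q_i=\frac1m\,f_*\circ e_i\circ f^*=\frac1m\,(f\times f)_*e_i\ \in\ I_i.$$
Since $(f\times f)_*\Delta_Y=m\Delta_X$, the $q_i$ add up to $\Delta_X$, and
theorem \ref{key} applies. By lemma \ref{ideals} c) it applies equally to the
cycles $\frac12(q_i+q_{6-i}^t)$, and then $p_i^t=p_{6-i}$.
\hfill$\square$

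\medskip
The table in the introduction lists the groups $\Gr^kCH^j(X)$. For the entry
$H^{2,2}(X,\Q)$, recall that Hodge classes of degree four on a 3-fold are
algebraic, by the hard Lefschetz theorem and the theorem on $(1,1)$-classes.

\medskip\noindent{\bf Remark:}
The conclusion of theorem \ref{main} holds for every 3-fold $X$ whose
zero-cycles are supported on a divisor $D$. Indeed, by \cite[prop.~1]{BS},
$\Delta$ is then the sum of a cycle on $D\times X$ and a cycle on $X\times D'$,
for some divisor $D'$. These lift to desingularizations $\widetilde D$ and
$\widetilde D'$, and so factor through $h(\widetilde D)$ and
$h(\widetilde D')(-1)$ respectively. Hence $\Delta\in I_0+\dots+I_6$.

\section{Other systems of projectors}

We finally determine what the strongest reading of (5) would require.

\begin{prop}
For a uniruled 3-fold $X$ the following are equivalent:\\
a) Every system $p'_0,\dots,p'_6$ satisfying (1)--(4) and (6) defines the
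filtration $G$.\\
b) Every homologically trivial projector in $CH^3(X\times X)$ kills $CH^*(X)$.
\end{prop}

\begin{proof}
Given orthogonal projectors $\varepsilon_n$ on $X$ with sum $\Delta$, we may
replace $q_i$ by $\sum_n\varepsilon_n\circ q_i\circ\varepsilon_n$ in theorem
\ref{key}. Then $w$, and with it every $p_i$, commutes with the
$\varepsilon_n$.

Assume b) and take $\varepsilon_n=p'_n$. For $i\ne n$ the product
$p_i\circ p'_n$ is a homologically trivial projector. Hence $p'_n$,
$p_n\circ p'_n$ and $p_n$ have the same action on $CH^*(X)$, which gives a).

Assume a) and let $e$ be a homologically trivial projector. Choose the $p_i$ to
commute with $e$ and $\Delta-e$, and put
$p'_i=p_i\circ(\Delta-e)+\delta_{i,3}\,e$. This system satisfies (1)--(3). By
(G1) we have $e_*CH^j(X)\subset G^2$, which is zero for $j\le1$; so (4) holds.
The kernel of $p'_{2j}$ on $CH^j(X)$ contains $\Ker(p_{2j})=G^1$, and lies in
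$G^1$ by (3); so (6) holds. Thus the filtration $F'$ of this system is $G$.
Let $z\in e_*CH^j(X)$, so that $p'_iz=\delta_{i,3}\,z$. If $j=2$, then
$z\in G^2=(F')^2\subset\Ker(p'_3)$, whence $z=0$. If $j=3$, then
$z\in(F')^3=0$.
\end{proof}

Condition b) holds whenever $h(X)$ is finite-dimensional in the sense of Kimura
\cite{Ki}. On the other hand, let $X=S\times\PS^1$ with $p_g(S)=0$, and let
$\pi_2^{\rm tr}$ be the transcendental projector of $S$ from \cite{KMP}. Then
b) for $\pi_2^{\rm tr}\times\Delta_{\PS^1}$ says that the Albanese kernel of $S$
vanishes. This is Bloch's conjecture, a proof of which has recently been
announced in \cite{OA}. We do not know a proof of b) in general.

\end{document}
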